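\documentclass[12pt]{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newtheorem{Def}{Definition}[section]
\newtheorem{Prop}[Def]{Proposition}
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Lem}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\proof}{\noindent {\it Proof.} \ }
\newcommand{\qed}{\hfill $\Box$}
\newcommand{\qedpar}{\qed \par \bigskip}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\LA}{{\mathfrak a}}
\newcommand{\LG}{{\mathfrak g}}
\newcommand{\LN}{{\mathfrak n}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\ric}{\mathrm{Ric}}
\newcommand{\cqb}{\mathrm{CQB}}
\newcommand{\dcqb}{{}^{d}\mathrm{CQB}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\no}[1]{\mbox{\rm (#1)}}
\newcommand{\inner}[2]{\langle #1 , #2 \rangle}

\numberwithin{equation}{section}

\title{\bf Curvature positivity of K\"ahler C-spaces \\
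via graded Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\footnotetext{
Mathematics Subject Classification (2020): 53C55, 53C30, 32M10, 17B70.
}

\begin{abstract}
We compute the curvature of K\"ahler C-spaces in terms of
gradations of semisimple Lie algebras.
We prove that every homogeneous K\"ahler metric on a C-space has
positive holomorphic sectional curvature, which settles a folklore conjecture.
We also prove the conjectures of Ni and Zheng:
the K\"ahler-Einstein metric has positive dual cross quadratic bisectional curvature,
and its cross quadratic bisectional curvature is nonnegative,
and is positive unless the space is a $\PP^1$-bundle.
The C-spaces with positive orthogonal Ricci curvature are determined as a consequence.
\end{abstract}

\section{Introduction}

A {\it K\"ahler C-space} is a compact simply-connected homogeneous K\"ahler manifold.
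As a complex manifold it is the quotient of a complex semisimple Lie group
by a parabolic subgroup.
By Mok's theorem (\cite{M}), its bisectional curvature can be nonnegative
only if it is biholomorphic to a Hermitian symmetric space.
One therefore asks which weaker positivity conditions hold for all C-spaces.
Three conjectures have been made in this direction
(the curvatures are defined in Section \ref{pre}).
\begin{enumerate}
\item[(A)]
Every K\"ahler C-space has positive holomorphic sectional curvature.
This is a folklore conjecture, see \cite{YZ} and \cite{NWZ}.
\item[(B)]
Every K\"ahler C-space has $\dcqb >0$ and $\cqb \geq 0$,
and has $\cqb > 0$ unless it is a $\PP^1$-bundle (Ni and Zheng, \cite{NZ}).
\item[(C)]
Every K\"ahler C-space with $b_2 = 1$, other than $\PP^1$,
has positive orthogonal Ricci curvature (Ni, Wang and Zheng, \cite{NWZ}).
\end{enumerate}
Each of them asks for some K\"ahler metric with the stated property,
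the natural candidate being the K\"ahler-Einstein metric.
Our aim is to prove all three for this metric,
and to prove (A) for every homogeneous K\"ahler metric.

Let us summarize the earlier results of which we are aware.
For Hermitian symmetric spaces, everything follows from the computations of
Calabi and Vesentini (\cite{CV}) and Borel (\cite{Bo}).
Itoh (\cite{I}) expressed the curvature of a C-space by structure constants,
and verified (A) for many spaces with $b_2=1$, including the classical ones.
Further families were treated by Lohove (\cite{L}),
and the flag threefold by Yang and Zheng (\cite{YZ}).
The construction of \cite{AHZ} applies to iterated projective bundles,
but it requires very small fibres and says nothing about the Einstein metric.
For the classical spaces with $b_2=1$,
(C) was proved in \cite{NWZ} and (B) by Ni (\cite{N}).
The inequalities $\dcqb>0$ and $\cqb \geq 0$ for the spaces of type $A$
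were proved in \cite{NZ}.
These verifications depend on the type of the root system.

Our method comes from Tamaru's work \cite{T} on noncompact Einstein solvmanifolds.
He computed the Ricci curvature of the nilradical $\LN$ of a parabolic subalgebra
without any structure constants.
He split the Casimir operator according to a gradation,
found a symmetry among the pieces,
and expressed their sums by the mean curvature vector $H_0$.
The same $\LN$ is the holomorphic tangent space of a C-space,
and the same $H_0$ defines its K\"ahler-Einstein metric.
We apply the splitting to the Casimir operator on $\LN \otimes \LN$,
where it gives the whole curvature tensor.
In Section \ref{sec-graded} we describe the metrics by gradations,
and in Section \ref{sec-curv} we obtain the curvature formula.
Conjecture (A) is proved in Section \ref{sec-hsc} (Theorem \ref{thm-hsc}),
with explicit bounds.
In Section \ref{sec-mean} we use Tamaru's symmetry to write $\ad_{H_0}$
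as a sum of squares.
This leads to (B) and (C) in Section \ref{sec-KE}
(Theorems \ref{thm-NZ} and \ref{thm-perp}).
Section \ref{sec-ex} gives examples in which our bounds are attained.
In Section \ref{sec-fermat} we observe that $\cqb>0$ does not characterize C-spaces.

Some of our formulae have well-known relatives.
The integral in Theorem \ref{thm-hsc} resembles Wolpert's formula
for the Weil-Petersson curvature (\cite{W}),
and Freed (\cite{F}) used a gradation to compute the curvature of loop groups.
The sums of squares in Section \ref{sec-KE} are in the spirit of
Kostant's Laplacian (\cite{K}).
The upper bounds for the curvature need nothing more than the Gauss equation;
it is for the lower bounds that the gradation is essential.

\section{Preliminaries}
\label{pre}

This section fixes our conventions on K\"ahler curvature.
The references are \cite{KN}, \cite{N} and \cite{NZ}.

Let $(M,g)$ be a K\"ahler manifold and $T$ its holomorphic tangent space at a point.
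We write $(X,Y) := g(X,\overline{Y})$ and $\|X\|^2 := (X,X)$,
and use the same notation on $T \otimes T$.
The curvature tensor $R$ is normalized so that
the Fubini-Study metric, with potential $\log |z|^2$, satisfies
\[ R(X,\overline{Y},X',\overline{Y'}) = (X,Y)(X',Y') + (X,Y')(X',Y) . \]
We define two Hermitian forms on $T \otimes T$ by
\begin{eqnarray*}
Q(X \otimes X', Y \otimes Y') & := & R(X,\overline{Y},X',\overline{Y'}) , \\
\rho(X \otimes X', Y \otimes Y') & := & (X,Y) \, \ric(X',\overline{Y'}) ,
\end{eqnarray*}
and abbreviate $Q(A,A)$ and $\rho(A,A)$ to $Q(A)$ and $\rho(A)$.
By the K\"ahler symmetries, $Q(A)$ depends only on the symmetric part of $A$.
For the Fubini-Study metric, $Q(A) = 2\|A\|^2$ on $S^2 T$.

\begin{Def}
{\rm
For a unit vector $X \in T$, the {\it holomorphic sectional curvature}
and the {\it orthogonal Ricci curvature} are
\[ H(X) := Q(X \otimes X), \qquad
\ric^{\perp}(X) := \ric(X,\overline{X}) - H(X) . \]
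The {\it cross quadratic bisectional curvature} and its {\it dual}
are the Hermitian forms
\[ \cqb := \rho - Q , \qquad \dcqb := \rho + Q . \]
}
\end{Def}

In \cite{N} and \cite{NZ}, tensors $A$ are written as linear maps
between $T$ and $\overline{T}$.
Since $\cqb(X \otimes X) = \ric^{\perp}(X)$,
the condition $\cqb>0$ implies $\ric^{\perp}>0$.
The condition $\dcqb>0$ means that $TM \otimes K_M^{-1}$ is Nakano positive.

\begin{Prop}[Gauss equation, \cite{KN}]
\label{gauss}
Let $M$ be a complex submanifold of a K\"ahler manifold $\widetilde{M}$,
and $\II$ the second fundamental form, regarded as a linear map on $T \otimes T$.
Then $Q(A) = \widetilde{Q}(A) - \|\II(A)\|^2$ for every $A \in T \otimes T$.
\end{Prop}

The following obstruction is known; we include the short argument.

\begin{Prop}[\cite{NWZ}]
\label{obstruction}
If $M$ contains a smooth rational curve $C$ with $-K_M \cdot C \leq 2$,
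then no K\"ahler metric on $M$ has $\ric^{\perp}>0$.
\end{Prop}

\proof
Let $X$ be a unit vector tangent to $C$,
and integrate against the K\"ahler form divided by $2\pi$.
The integral of $\ric(X,\overline{X})$ over $C$ is $-K_M \cdot C$.
The integral of the curvature of $C$ is $2$,
so that of $H(X)$ is at least $2$ by Proposition \ref{gauss}.
Hence the integral of $\ric^{\perp}(X)$ is not positive.
\qed

\section{K\"ahler manifolds attached to graded Lie algebras}
\label{sec-graded}

Here we describe C-spaces and their metrics by means of gradations.
The facts used without proof can be found in \cite[Chapter 8]{Be}.

Let $\LG$ be a complex semisimple Lie algebra with Killing form $B$,
and $\sigma$ the conjugation with respect to a compact real form.
Let $G$ be the simply-connected group of $\LG$
and $U \subset G$ the corresponding compact subgroup.
We put
\[ X^{\ast} := -\sigma X, \qquad \inner{X}{Y} := B(X,Y^{\ast}),
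\qquad |X|^2 := \inner{X}{X} . \]
This is a Hermitian inner product,
the adjoint of $\ad_X$ is $\ad_{X^{\ast}}$,
and $[X,Y]^{\ast} = [Y^{\ast},X^{\ast}]$.
Take a $\sigma$-invariant Cartan subalgebra,
and let $\LA$ be the set of its elements with $H^{\ast}=H$.
For a root $\alpha$, define $H_{\alpha} \in \LA$ by $B(H_{\alpha},\cdot) = \alpha$,
and put $|\alpha| := |H_{\alpha}|$.
A unit vector $E_{\alpha}$ in the root space satisfies
$[E_{\alpha},E_{\alpha}^{\ast}] = H_{\alpha}$.

Let $\Pi$ be a set of simple roots and $\Phi$ a nonempty subset.
We call $Z \in \LA$ {\it admissible} if
$\alpha(Z)>0$ for $\alpha \in \Phi$ and $\alpha(Z)=0$ for $\alpha \in \Pi - \Phi$.
The eigenspaces of $D := \ad_Z$ form a gradation with real degrees,
\[ \LG = \sum_{a \in \R} \LG_a, \qquad
[\LG_a,\LG_b] \subset \LG_{a+b}, \qquad \LG_a^{\ast} = \LG_{-a} . \]
The subalgebras $\LG_0$ and $\LN := \sum_{a>0} \LG_a$ depend only on $\Phi$.
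Let $P \subset G$ be the parabolic subgroup with Lie algebra $\LG_0 + \LN^{\ast}$.
The holomorphic tangent space of $M := G/P$ at the origin is identified with $\LN$.

\begin{Def}
{\rm
The {\it metric attached to $Z$} is the $U$-invariant Hermitian metric $g_Z$ on $M$
given at the origin by $(X,Y) := \inner{DX}{Y}$ for $X,Y \in \LN$.
}
\end{Def}

\begin{Prop}[\cite{Be}]
Every $g_Z$ is K\"ahler,
and every K\"ahler C-space is holomorphically isometric to some $(G/P,g_Z)$.
\end{Prop}

The following numbers will appear in our estimates:
\[ m_{\alpha}(Z) := \frac{2\alpha(Z)}{|\alpha|^2}, \qquad
m(Z) := \min_{\alpha \in \Phi} m_{\alpha}(Z), \qquad
\mu(Z) := \min_{\alpha \in \Phi} \alpha(Z) . \]
Thus $Z = \sum m_{\alpha}(Z) \varpi_{\alpha}$,
where the $\varpi_{\alpha} \in \LA$ are the fundamental weights,
and $\mu(Z)$ is the least positive degree of the gradation.

Suppose that all $m_{\alpha}(Z)$ are integers.
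Let $V$ be the irreducible representation with lowest weight $-B(Z,\cdot)$,
endowed with a $U$-invariant inner product,
and $v$ a unit lowest weight vector.
Then $M$ is the orbit of $[v]$ in $\PP(V)$.
We have $\LN^{\ast} v = 0$, $\LG_0 v \subset \C v$,
and $\inner{Sv}{v} = -B(Z,S)$ for every $S \in \LG$.
Therefore
\begin{equation}
\label{eq-v}
\inner{Yv}{Xv} = \inner{[X^{\ast},Y]v}{v} = \inner{Y}{DX}
\qquad (X \in \LN, \ Y \in \LG) .
\end{equation}
In particular, $g_Z$ is induced by the Fubini-Study metric of $\PP(V)$.

The same computation applies to $\varpi_{\alpha}$ for $\alpha \in \Phi$,
and gives a holomorphic map $M \to \PP(V_{\alpha})$.
Since $g_Z$ is linear in $Z$, for every admissible $Z$ the map
\begin{equation}
\label{eq-product}
M \longrightarrow \prod_{\alpha \in \Phi} \PP(V_{\alpha})
\end{equation}
is an isometric immersion,
if the factor $\PP(V_{\alpha})$ carries $m_{\alpha}(Z)$ times the Fubini-Study metric.

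\section{Curvatures of the attached K\"ahler manifolds}
\label{sec-curv}

We now express the curvature of $g_Z$ by brackets.
Let $|D|$ be the operator that acts on $\LG_a$ as multiplication by $|a|$.

\begin{Lem}
\label{lem-first}
For $X \in \LN$, put $W := [X,X^{\ast}]$. Then
\[ Q(X \otimes X) = \inner{W}{[DX,X^{\ast}]} - \inner{|D|W}{W}
+ \inner{D^{-1}[X,DX]}{[X,DX]} . \]
\end{Lem}

\proof
Both sides are continuous and positively homogeneous of degree one
in the admissible element $Z$.
Thus we may assume that all $m_{\alpha}(Z)$ are integers, and use $M \subset \PP(V)$.
The curve $\exp(tX)v$ lies in the affine chart $v + v^{\perp}$,
in which the Christoffel symbols vanish at $v$.
Hence $\II(X \otimes X)$ is the component of $X^2v$ orthogonal to $\LN v$.
If $Y_0 v$, with $Y_0 \in \LN$, denotes the tangential component,
Proposition \ref{gauss} gives
\begin{equation}
\label{eq-gauss}
Q(X \otimes X) = 2\|X\|^4 - |X^2v|^2 + \|Y_0\|^2 .
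\end{equation}

From $X^{\ast}v=0$ we get $X^{\ast}Xv = -Wv$ and
$X^{\ast}X^2v = -2XWv - [W,X]v$.
Taking the inner product of the latter with $Xv$ and using (\ref{eq-v}), we find
\[ |X^2v|^2 =  2|Wv|^2 - \inner{[W,X]}{DX}
= 2|Wv|^2 - \inner{W}{[DX,X^{\ast}]} . \]
Let $W_+$ be the $\LN$-component of $W$.
Then $Wv = W_+v - \|X\|^2 v$.
Since $W^{\ast}=W$, it follows that
\[ 2|Wv|^2 = 2\|X\|^4 + 2\inner{DW_+}{W_+} = 2\|X\|^4 + \inner{|D|W}{W} . \]

It remains to determine $Y_0$.
For $Y \in \LN$, put $S := [Y^{\ast},X]$.
Then $Y^{\ast}X^2v = SXv + XSv$, and $XSv$ is orthogonal to $v$. Thus
\[ (Y_0,Y) = \inner{X^2v}{Yv} = \inner{Xv}{S^{\ast}v}
= \inner{DX}{[X^{\ast},Y]} = \inner{[X,DX]}{Y} , \]
that is, $DY_0 = [X,DX]$.
We substitute these results into (\ref{eq-gauss}).
\qedpar

The Jacobi identity combines the three terms into one.
We write $X = \sum X_a$ with $X_a \in \LG_a$.
For positive degrees $a,b,c,d$ with $a+c=b+d$, put
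\[ w(a,b,c,d) := \frac{2 \min(a,b) \min(c,d)}{a+c} . \]

\begin{Thm}
\label{thm-curv}
Every $X \in \LN$ satisfies
\[ Q(X \otimes X) = \sum_{a+c=b+d} w(a,b,c,d) \,
\inner{[X_a,X_b^{\ast}]}{[X_d,X_c^{\ast}]} . \]
\end{Thm}

\proof
Put
\[ \tau(a,b,c,d) := \inner{[X_a,X_b^{\ast}]}{[X_d,X_c^{\ast}]}
= B([X_a,X_b^{\ast}],[X_c,X_d^{\ast}]) . \]
This vanishes unless $a+c=b+d$, and we denote this common value by $s$.
We have $\tau(a,b,c,d) = \tau(c,d,a,b)$.
By the invariance of $B$ and the Jacobi identity,
\begin{eqnarray*}
\tau(a,b,c,d) - \tau(a,d,c,b)
& = & B(X_a,[X_c,[X_b^{\ast},X_d^{\ast}]]) \\
& = & -\inner{[X_a,X_c]}{[X_b,X_d]} .
\end{eqnarray*}
Below, $\tau$ stands for $\tau(a,b,c,d)$.
The first two inner products in Lemma \ref{lem-first} are
\[ \inner{W}{[DX,X^{\ast}]} = \sum d \, \tau = \sum \frac{b+d}{2} \, \tau
= \sum \frac{s}{2} \, \tau , \qquad
\inner{|D|W}{W} = \sum |a-b| \, \tau . \]
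Since $[X,DX] = (1/2) \sum (c-a)[X_a,X_c]$, the third one is
\[ \sum \frac{(c-a)(d-b)}{4s} \, \bigl( \tau(a,d,c,b) - \tau(a,b,c,d) \bigr)
= - \sum \frac{(c-a)(d-b)}{2s} \, \tau , \]
where we interchanged $b$ and $d$ in the first summand.
The total coefficient of $\tau$ is therefore
\[ \frac{s}{2} - |a-b| - \frac{(s-2a)(s-2b)}{2s}
= 2 \min(a,b) - \frac{2ab}{s} . \]
This equals $w(a,b,c,d)$, because $\min(c,d) = s - \max(a,b)$.
\qedpar

To polarize this formula, take an orthonormal basis $\{ e_k \}$ of $(\LG,\inner{}{})$
and consider the Casimir operator
$\Omega := \sum \ad_{e_k} \otimes \ad_{e_k^{\ast}}$ on $\LG \otimes \LG$.
Since $\inner{[e_k,X]}{Y} = B(e_k,[X,Y^{\ast}])$
and $\{ e_k^{\ast} \}$ is the $B$-dual basis, we have
\[ \inner{\Omega(X \otimes X')}{Y \otimes Y'} = B([X,Y^{\ast}],[X',Y'^{\ast}]) . \]
For $A \in \LN \otimes \LN$, let $A_{a,c}$ be its component in $\LG_a \otimes \LG_c$.

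\begin{Cor}
\label{cor-Q}
Every $A \in S^2 \LN$ satisfies
\[ Q(A) = \sum_{a+c=b+d} w(a,b,c,d) \, \inner{\Omega A_{a,c}}{A_{b,d}} . \]
\end{Cor}

\proof
The two sides come from sesquilinear forms on $S^2 \LN$.
Evaluate their difference on the pair $(X \otimes X, Y \otimes Y)$.
The result is holomorphic in $X$, antiholomorphic in $Y$,
and vanishes for $X=Y$ by Theorem \ref{thm-curv}.
Hence it vanishes identically, and the tensors $X \otimes X$ span $S^2 \LN$.
\qed

\section{Holomorphic sectional curvatures}
\label{sec-hsc}

This section proves conjecture (A).
We begin with the largest eigenvalue of $Q$.

\begin{Prop}
\label{upper}
The metric $g_Z$ satisfies $Q(A) \leq (2/m(Z)) \|A\|^2$ for every $A \in S^2 \LN$.
Equality holds for $A = E_{\alpha} \otimes E_{\alpha}$,
where $\alpha \in \Phi$ and $m_{\alpha}(Z)=m(Z)$.
\end{Prop}

\proof
Apply Proposition \ref{gauss} to the immersion (\ref{eq-product}).
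If $A^{\alpha}$ denotes the component of $A$ in $S^2 T\PP(V_{\alpha})$, then
\[ Q(A) \leq \sum_{\alpha \in \Phi} \frac{2}{m_{\alpha}(Z)} \|A^{\alpha}\|^2
\leq \frac{2}{m(Z)} \|A\|^2 . \]
By Theorem \ref{thm-curv},
$Q(E_{\alpha} \otimes E_{\alpha}) = \alpha(Z) |\alpha|^2$,
while $\|E_{\alpha} \otimes E_{\alpha}\|^2 = \alpha(Z)^2$.
\qedpar

\begin{Thm}
\label{thm-hsc}
Every homogeneous K\"ahler metric on a K\"ahler C-space has
positive holomorphic sectional curvature.
More precisely, the metric $g_Z$ satisfies
\begin{enumerate}
\item[\no{1}] \
$\displaystyle Q(X \otimes X) = 2 \int_0^{\infty} |W(t)|^2 \, dt$ \ for $X \in \LN$, where
\[ W(t) := \sum_{a,b} \min(a,b) \, e^{-(a+b)t/2} \, [X_a,X_b^{\ast}] , \]
\item[\no{2}] \
$\mu(Z)/|Z|^2 \leq H \leq 2/m(Z)$.
\end{enumerate}
\end{Thm}

\proof
(1): \
Only the terms with $a+c=b+d$ contribute to $\inner{W(t)}{W(t)}$, so that
\[ |W(t)|^2 = \sum_{a+c=b+d} \min(a,b) \min(c,d) \, e^{-(a+c)t} \,
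\inner{[X_a,X_b^{\ast}]}{[X_d,X_c^{\ast}]} . \]
Integrate and compare with Theorem \ref{thm-curv}.

(2): \
The upper bound is contained in Proposition \ref{upper}.
We have $\inner{[X_a,X_a^{\ast}]}{Z} = \|X_a\|^2$,
and $[X_a,X_b^{\ast}]$ is orthogonal to $Z$ for $a \neq b$.
Hence $\inner{W(t)}{Z} = \sum a \, e^{-at} \|X_a\|^2$.
By (1) and the Cauchy-Schwarz inequality,
\[ |Z|^2 \, Q(X \otimes X) \geq 2 \int_0^{\infty} \inner{W(t)}{Z}^2 \, dt
= \sum_{a,b} \frac{2ab}{a+b} \|X_a\|^2 \|X_b\|^2 . \]
The harmonic mean $2ab/(a+b)$ is at least $\mu(Z)$,
and so the right-hand side is at least $\mu(Z) \|X\|^4$.
\qed

\section{Mean curvature vectors}
\label{sec-mean}

To estimate $Q$ from below on all symmetric tensors,
we have to compare it with the Ricci curvature.
This is done through the following vector.
Let $\{ E_i \}$ be a basis of $\LN$ that consists of homogeneous elements
and is orthonormal for $\inner{}{}$.

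\begin{Def}
{\rm
Following \cite{T}, we call $H_0 := \sum [E_i,E_i^{\ast}]$
the {\it mean curvature vector}.
}
\end{Def}

This vector does not depend on the basis.
It is the sum of the $H_{\beta}$ over the roots $\beta$ of $\LN$,
and hence depends only on $\Phi$.
We recall its classical properties.

\begin{Prop}
\label{H0}
The vector $H_0$ is admissible. Put $\ell := m(H_0)$. Then
\begin{enumerate}
\item[\no{1}] \
the metric $g_{H_0}$ is K\"ahler-Einstein, with $\ric = g_{H_0}$,
\item[\no{2}] \
$\ell \geq 2$, and $\ell = 2$ if and only if
$M$ is a holomorphic $\PP^1$-bundle.
\end{enumerate}
\end{Prop}

\proof
Write $H_0 = H' - H''$, where $H'$ and $H''$ are the sums of the $H_{\beta}$
over the positive roots of $\LG$ and of $\LG_0$, respectively.
We have $m_{\alpha}(H') = 2$ for $\alpha \in \Pi$,
and $m_{\alpha}(H'')=2$ for $\alpha \in \Pi - \Phi$.
Moreover, $H''$ is a combination of the $H_{\beta}$, $\beta \in \Pi - \Phi$,
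with positive coefficients.
Thus $m_{\alpha}(H_0) = 0$ for $\alpha \in \Pi - \Phi$.
For $\alpha \in \Phi$, the number $m_{\alpha}(H_0)$ is an integer at least $2$,
and it equals $2$ exactly when $\alpha$ is orthogonal to $\Pi - \Phi$.

(1): \
The weight of the top exterior power of $\LN$ is $B(H_0,\cdot)$.
So $K_M^{-1}$ is the pull-back of $\mathcal{O}(1)$
under the embedding $M \subset \PP(V)$ defined by $H_0$.
A $U$-invariant metric on this line bundle is unique up to a constant.
Hence the Ricci curvature of every $g_Z$ is $g_{H_0}$.

(2): \
If $\alpha \in \Phi$ is orthogonal to $\Pi - \Phi$,
then $M$ is a $\PP^1$-bundle over the quotient associated with $\Phi - \{ \alpha \}$.
(We regard $\PP^1$ as a bundle over a point.)
Conversely, any curve $C \subset M$ satisfies
$-K_M \cdot C = \sum m_{\alpha}(H_0) \, d_{\alpha} \geq \ell$,
where $d_{\alpha} \geq 0$ is the degree of $C \to \PP(V_{\alpha})$.
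A fibre of a $\PP^1$-bundle has $-K_M \cdot C = 2$, which forces $\ell = 2$.
\qedpar

Take an orthonormal basis $\{ F_j \}$ of $(\LG_0,\inner{}{})$
with $F_j^{\ast} = F_j$, and define operators on $\LN$ by
\[ T_j X := [F_j,X], \qquad L_i X := [E_i^{\ast},X]_{\LN} , \]
where the subscript denotes the $\LN$-component.
The $L_i$ are the dual operators that appear in \cite[Lemma 4.1]{T}.
The symmetry used in the next proof is that of \cite[Lemma 4.3]{T}.
The new point is that it also accounts for the weights of the K\"ahler norm.

\begin{Lem}
\label{lem-key}
For every admissible $Z$ and every $X \in \LN$, the metric $g_Z$ satisfies
\[ ([H_0,X],X) = \sum_j \|T_j X\|^2 + 2 \sum_i \|L_i X\|^2 . \]
\end{Lem}

\proof
Distinct degrees are orthogonal for each of these Hermitian forms,
so we may assume $X \in \LG_a$.
Let $e$ and $f$ run through orthonormal bases of $\LG_p$ and $\LG_{a-p}$
with respect to $\inner{}{}$, and put
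\[ N(p) := \sum_e |[e^{\ast},X]|^2 = \sum_{e,f} |\inner{X}{[e,f]}|^2 . \]
The last expression shows that $N(p) = N(a-p)$ for all $p \in \R$.
In particular $\sum_{p>a} N(p) = \sum_{p<0} N(p)$ and $N(a)=N(0)$. Therefore
\begin{eqnarray*}
\inner{[H_0,X]}{X}
& = & \sum_i \bigl( |[E_i^{\ast},X]|^2 - |[E_i,X]|^2 \bigr) \\
& = & \sum_{p>0} N(p) - \sum_{p<0} N(p)
\ = \ N(0) + \sum_{0<p<a} N(p) .
\end{eqnarray*}
On the other hand, $\sum \|T_j X\|^2 = a N(0)$.
If $E_i \in \LG_p$, then $L_i X \in \LG_{a-p}$ for $p<a$,
and $L_i X=0$ for $p \geq a$. Using the symmetry again,
\[ 2 \sum_i \|L_i X\|^2 = 2 \sum_{0<p<a} (a-p) N(p) = a \sum_{0<p<a} N(p) . \]
Since $([H_0,X],X) = a \inner{[H_0,X]}{X}$, the lemma follows.
\qed

\section{The K\"ahler-Einstein metrics}
\label{sec-KE}

We combine the preceding results to prove conjectures (B) and (C).
For an operator $S$ on $\LN$, put $S^{\pm} := S \otimes 1 \pm 1 \otimes S$.
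We say that $A \in \LN \otimes \LN$ has {\it degree} $s$ if $D^+ A = sA$.
Tensors of distinct degrees are orthogonal for the metric,
and also for $Q$ by Corollary \ref{cor-Q}.

\begin{Thm}
\label{thm-sos}
Let $Z$ be admissible and $A \in S^2 \LN$ of degree $s$. Then, for either sign,
\[ ((\ad_{H_0})^+ A, A) \pm s \, Q(A)
= \sum_j \|T_j^{\pm} A\|^2 + 2 \sum_i \|L_i^{\pm} A\|^2 . \]
\end{Thm}

\proof
We split the Casimir operator according to the gradation:
\[ \Omega = \sum_j \ad_{F_j} \otimes \ad_{F_j}
+ \sum_i \ad_{E_i} \otimes \ad_{E_i^{\ast}}
+ \sum_i \ad_{E_i^{\ast}} \otimes \ad_{E_i} . \]
In Corollary \ref{cor-Q}, these three parts contribute to the terms
with $b=a$, $b>a$ and $b<a$, respectively.

Let $b=a$. Then $d=c$ and $s \cdot w = 2ac$.
On $\LG_a \otimes \LG_c$, the metric is $ac$ times $\inner{}{}$,
and the $T_j$ are self-adjoint.
Thus the contribution of these terms to $s \, Q(A)$ is the real number
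\[ 2 \sum_j ((1 \otimes T_j)A, (T_j \otimes 1)A) . \]

Let $b>a$. Then $c>d$ and $s \cdot w = 2 a \cdot d$.
For $E_i$ of degree $b-a=c-d$, we have
\[ \inner{(\ad_{E_i} \otimes \ad_{E_i^{\ast}}) A_{a,c}}{A_{b,d}}
= \inner{(1 \otimes L_i) A_{a,c}}{(L_i \otimes 1) A_{b,d}} . \]
The two tensors on the right are the components of
$(1 \otimes L_i)A$ and $(L_i \otimes 1)A$ in $\LG_a \otimes \LG_d$.
On this space the metric is $a \cdot d$ times $\inner{}{}$.
Thus the contribution of these terms to $s \, Q(A)$ is
\[ 2 \sum_i ((1 \otimes L_i)A, (L_i \otimes 1)A) . \]
The terms with $b<a$ give the complex conjugate. Altogether,
\[ s \, Q(A) = 2 \sum_j ((1 \otimes T_j)A, (T_j \otimes 1)A)
+ 4 \, \mathrm{Re} \sum_i ((1 \otimes L_i)A, (L_i \otimes 1)A) . \]
Next, Lemma \ref{lem-key}, applied to each factor of $\LN \otimes \LN$, gives
\begin{eqnarray*}
((\ad_{H_0})^+ A, A)
& = & \sum_j \bigl( \|(T_j \otimes 1)A\|^2 + \|(1 \otimes T_j)A\|^2 \bigr) \\
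& & + \ 2 \sum_i \bigl( \|(L_i \otimes 1)A\|^2 + \|(1 \otimes L_i)A\|^2 \bigr) .
\end{eqnarray*}
The sum and the difference of the last two equations are the asserted identities.
\qedpar

For the Einstein metric, the first term in this theorem is just $s\|A\|^2$.

\begin{Thm}
\label{thm-NZ}
Let $M$ be a K\"ahler C-space endowed with the K\"ahler-Einstein metric $g_{H_0}$.
Then,
\begin{enumerate}
\item[\no{1}] \
for every $A \in S^2 \LN$,
\[ \Bigl( -1 + \frac{2\mu(H_0)}{|H_0|^2} \Bigr) \|A\|^2
\ \leq \ Q(A) \ \leq \ \frac{2}{\ell} \, \|A\|^2 , \]
\item[\no{2}] \
$\dcqb > 0$ and $\cqb \geq 0$,
\item[\no{3}] \
$\cqb > 0$ if and only if $M$ is not a $\PP^1$-bundle.
\end{enumerate}
\end{Thm}

\proof
(1): \
The upper bound is Proposition \ref{upper}.
For the lower bound we may assume that $A$ has degree $s$, so that $s \geq 2\mu(H_0)$.
Choose the basis $\{ F_j \}$ with $F_1 = H_0/|H_0|$.
Since $D = \ad_{H_0}$, we have $T_1^+ A = (s/|H_0|) A$.
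Theorem \ref{thm-sos} then yields
\[ s\|A\|^2 + s \, Q(A) \geq \|T_1^+ A\|^2 = \frac{s^2}{|H_0|^2} \|A\|^2 , \]
and we divide by $s$.

(2) and (3): \
By Proposition \ref{H0} (1), $\rho(A) = \|A\|^2$ on $\LN \otimes \LN$.
If $A'$ and $A''$ are the symmetric and skew-symmetric parts of $A$, then
\[ \rho(A) \pm Q(A) = \|A'\|^2 \pm Q(A') + \|A''\|^2 . \]
Hence (2) follows from (1) and $\ell \geq 2$.
The upper bound in (1) is attained, by Proposition \ref{upper}.
So $\cqb>0$ holds exactly when $\ell>2$,
and Proposition \ref{H0} (2) gives (3).
\qedpar

Note that Theorem \ref{thm-sos} with the minus sign gives a second proof of $\cqb \geq 0$.
We can now decide which C-spaces have positive orthogonal Ricci curvature,
allowing also non-invariant metrics.

\begin{Thm}
\label{thm-perp}
For a K\"ahler C-space $M$, the following conditions are equivalent$:$
\begin{enumerate}
\item[\no{1}] \
the K\"ahler-Einstein metric has $\ric^{\perp}>0$,
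\item[\no{2}] \
some K\"ahler metric has $\ric^{\perp}>0$,
\item[\no{3}] \
$M$ is not a $\PP^1$-bundle,
\item[\no{4}] \
every root in $\Phi$ is joined to a root in $\Pi - \Phi$ in the Dynkin diagram.
\end{enumerate}
In particular, they hold whenever $b_2(M)=1$ and $M \neq \PP^1$.
\end{Thm}

\proof
It is trivial that (1) implies (2).
Proposition \ref{obstruction} shows that (2) implies (3),
and Theorem \ref{thm-NZ} (3) shows that (3) implies (1).
The equivalence of (3) and (4) was obtained in the proof of Proposition \ref{H0}.
If $b_2(M)=1$, we may take $\LG$ simple, and $\Phi$ consists of one root.
Then (4) fails only when $\LG$ has rank one.
\qed

\section{Examples}
\label{sec-ex}

In this section $M$ carries the K\"ahler-Einstein metric $g_{H_0}$.
We show that the lower bounds in Theorems \ref{thm-hsc} and \ref{thm-NZ}
cannot be improved in general.

First let $M$ be an irreducible Hermitian symmetric space of dimension $n$.
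Then $\LN$ is abelian and all $L_i$ vanish.
By Theorem \ref{thm-sos}, the form $\|A\|^2 + Q(A)$ is given by
the Casimir operator of $\LG_0$ on $S^2 \LN$,
as in the classical computations (\cite{CV}, \cite{Bo}).
If $\ad_{H_0}$ acts on $\LN$ by $\mu$, then
$B(H_0,H_0) = 2n\mu^2$ by the definition of $B$,
and $B(H_0,H_0) = n\mu$ by the definition of $H_0$.
Thus $\mu = 1/2$, and the lower bound in Theorem \ref{thm-NZ} is $-1+2/n$.
For the quadric of dimension $n \geq 3$,
it is attained by the $[\LG_0,\LG_0]$-invariant tensor in $S^2 \LN$.

At the other extreme we obtain an exact pinching constant.

\begin{Prop}
Let $\LG$ be simple and simply-laced, with Coxeter number $h$,
and let $M$ be the full flag manifold. Then
\[ \min H = \frac{6}{h \dim \LG}, \qquad \max H = 1 . \]
\end{Prop}

\proof
Here $\Phi = \Pi$ and $\ell = 2$, so $\max H = 1$ by Proposition \ref{upper}.
All simple roots have the same degree $\mu = |\alpha|^2 = 1/h$.
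The formula of Freudenthal and de Vries gives $|H_0|^2 = (\dim \LG)/6$.
Write $H_0 = \sum_{\alpha \in \Pi} c_{\alpha}^2 H_{\alpha}$ with $c_{\alpha}>0$,
and put $X := \sum c_{\alpha} E_{\alpha}$.
Then $X \in \LG_{\mu}$ and $[X,X^{\ast}] = H_0$.
Hence $W(t)$ is parallel to $H_0$,
and both inequalities in the proof of the lower bound of Theorem \ref{thm-hsc}
are equalities for $X$.
\qedpar

For the flag threefold this is the constant $1/4$ found in \cite{YZ}.

Finally we list $\ell$ for the exceptional spaces with $b_2=1$,
which are the cases of (C) not covered by the results for classical groups.
It is the Fano index, and the largest eigenvalue of $Q$ is $2/\ell$.
The simple roots are numbered as in Bourbaki's tables.
\[ \begin{array}{ccl}
\quad \LG \quad && \ell \ \mbox{ for } \
\Phi = \{ \alpha_1 \}, \{ \alpha_2 \}, \ldots \\ \hline \hline
G_2 && 5, \ 3 \\
F_4 && 8, \ 5, \ 7, \ 11 \\
E_6 && 12, \ 11, \ 9, \ 7, \ 9, \ 12 \\
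E_7 && 17, \ 14, \ 11, \ 8, \ 10, \ 13, \ 18 \\
E_8 && 23, \ 17, \ 13, \ 9, \ 11, \ 14, \ 19, \ 29 \\ \hline
\end{array} \]

\section{A non-homogeneous example}
\label{sec-fermat}

One motivation for $\cqb$ and $\dcqb$ in \cite{N} and \cite{NZ}
was the search for a curvature characterization of C-spaces.
The Gauss equation shows that $\cqb>0$ is too weak for this purpose.

\begin{Prop}
Let $n \geq 20$.
The Fermat cubic $\sum z_k^3 = 0$ in $\PP^{n+1}$, with the induced metric, has $\cqb>0$.
\end{Prop}

\proof
Represent a point by a unit vector $z$, and put $q := \sum |z_k|^4$.
Tangent vectors are identified with vectors in $z^{\perp}$
annihilated by the differential of the cubic.
The norm of $\II$ is that of the Hessian divided by that of the gradient:
\[ \|\II(X \otimes Y)\| = 2 q^{-1/2} \, \Bigl| \sum z_k X_k Y_k \Bigr| . \]
We have $|z_k|^2 \leq q^{1/2}$ and $q \geq 1/(n+2)$.
Hence, for a unit vector $X$ and a unitary frame $\{ e_j \}$,
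\[ \sum_j \|\II(X \otimes e_j)\|^2 \leq 4 q^{-1} \max_k |z_k|^2 \leq 4 \sqrt{n+2} . \]
Proposition \ref{gauss} now gives $\ric \geq n+1-4\sqrt{n+2}$ and $Q(A) \leq 2\|A\|^2$.
It remains to note that $n-1 > 4\sqrt{n+2}$ for $n \geq 20$.
\qedpar

This cubic has finite automorphism group, so it is not a C-space.
The condition $\dcqb>0$ is more restrictive,
since it implies $H^1(M,TM)=0$ (\cite{N}).
By Theorem \ref{thm-NZ} all C-spaces satisfy it.
We do not know whether they are the only compact K\"ahler manifolds that do.

\end{document}
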